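# Exact transmission and localization lengths of random normal and metamaterial stacks at oblique incidence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the localization length of random stacks of normal layers, of metamaterial layers, and of alternating layers of the two, without assuming weak scattering or random phases. For uniformly distributed refractive indices and thicknesses, the inverse localization length is written as a series of explicit integrals. We prove that this series converges geometrically, with an elementary ratio, at every wavelength, angle of incidence and nonzero strength of index disorder, in both polarizations. The same ratio controls finite stacks. At short wavelengths we find three terms of the expansion in $\lambda$, with an $O(\lambda^2)$ error that is uniform across the critical angle and up to grazing incidence. Beyond the critical angle, the second term distinguishes mixed from homogeneous stacks and *s*- from *p*-polarization. At long wavelengths, $O(\lambda^4\ln\lambda)$ layers suffice to determine the inverse localization length to any power of $1/\lambda$, and the exponent 4 in our convergence length is optimal.

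## I. INTRODUCTION

A wave entering a long, randomly layered sample decays exponentially even if the layers absorb nothing. This is the one-dimensional form of Anderson localization [1,2]. The decay length $l$ is known in closed form for a few ensembles, such as white-noise and Cauchy disorder [2,3]. For layers of finite thickness and bounded disorder, one usually relies on perturbation theory or on an assumption about the phases.

Metamaterials make both approaches delicate, because a left-handed layer undoes the phase gained in a normal one. Asatryan *et al.* found that localization in alternating stacks can be strongly suppressed [4], and developed a weak scattering approximation (WSA) for such stacks [5]. Torres-Herrera, Izrailev and Makarov later needed fourth-order perturbation theory to predict $l\propto\lambda^8$ for layers of equal thickness [6].

Oblique incidence adds the Brewster anomaly [7] and total internal reflection. At short wavelengths, Bliokh and Freilikher [8] extended the random-phase treatment of Refs. [9,10] to both polarizations. For evanescent layers they retained only the tunneling exponent. Asatryan *et al.* [11] extended the WSA to oblique incidence and derived short- and long-wave asymptotics for homogeneous and mixed stacks (see also the review [12]). Their short-wave result beyond the critical angle is again the tunneling exponent, and they report departures from simulations for supercritical and extreme angles. Other analyses of total reflection, including an exact one, concern long waves or white noise [13–15].

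General theory does not fill this gap. Le Page's theorem [16] gives exponential convergence for irreducible, contracting products of random matrices, but no value for the rate. Pollicott's rapidly convergent expansion [17] requires positive matrices, which excludes propagating waves.

In this paper we treat the model of Ref. [11] without approximation. The main result, Eq. (19), is an exact series for $1/l$ with an explicit geometric error bound. It holds for all wavelengths, angles and nonzero strengths of index disorder. From it we derive the short-wave expansion (25), which is valid uniformly in the angle.

The method moves the average over each refractive index into the absorbing half-plane. Complex averaging goes back to Lloyd [3], and contour deformation was used at large disorder by Constantinescu, Fröhlich and Spencer [18]. Hyperbolic contraction of transfer matrices [19], and its combination with complex weights [20], are also established tools. What gives convergence for all parameters here is the use of a shallow contour. Its excess length is of second order in its slope, whereas the absorption along it is of first order.

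Section II describes the model and derives the series. Section III treats short and long waves, and Sec. IV the dependence on the angle. Four technical estimates are given in the Appendices.

## II. THEORETICAL STUDIES

### A. Model

A plane wave with $k=2\pi/\lambda$ is incident at an angle $0\le\theta<\pi/2$ on $N$ layers in vacuum, numbered from the front. The unit of length is the mean layer thickness. Layer $j$ has thickness $d_j$, permittivity $\varepsilon_j=\pm\nu_j^2$ and permeability $\mu_j=\pm1$, the upper sign denoting a normal material. The sign is constant in a homogeneous stack (H-stack) and alternates in a mixed stack (M-stack).

All $\nu_j$ and $d_j$ are independent. The index $\nu_j$ is uniform on $[\nu_-,\nu_+]$, where $\nu_\pm=1\pm Q$ and $0<Q<1$. The thickness is uniform on $[1-Q_d,1+Q_d]$, with $0\le Q_d<1$. We write $d_-=1-Q_d$ and $\alpha=\sin\theta$. Evanescent layers occur beyond the critical angle $\theta_c=\arcsin\nu_-$.

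If $T_N$ is the amplitude transmission coefficient, the transmission and localization lengths are defined by

$$L_N=-\langle\ln|T_N|\rangle,\qquad l_N=N/L_N,\qquad l=\lim_{N\to\infty}l_N. \tag{1}$$

A normal layer has phase thickness $\beta$ and admittance $y$ given by

$$q=\sqrt{\nu^2-\alpha^2},\qquad \beta=kdq,\qquad y=\begin{cases}q,& s\text{-polarization},\\ q/\nu^2,& p\text{-polarization},\end{cases} \tag{2}$$

with $q$ in the closed first quadrant. For a metamaterial layer, $y$ and $\beta$ are replaced by $\bar y$ and $-\bar\beta$. The matrix

$$M=\begin{pmatrix}\cos\beta&-iy^{-1}\sin\beta\\-iy\sin\beta&\cos\beta\end{pmatrix} \tag{3}$$

carries the tangential fields from the rear face of the layer to its front face. Reversing the handedness conjugates $M$. Hence the averages of moduli considered below do not depend on the handedness of the first layer.

With $y_0=\cos\theta$, we have

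$$\frac1{T_N}=\frac{W_{1N}(y_0,y_0)}{2y_0},\qquad W_{ab}(u,v)=(u,1)\,M_a\cdots M_b\binom1v. \tag{4}$$

Direct multiplication shows that

$$M\binom1y=e^{-i\beta}\binom1y,\qquad (y,1)M=e^{-i\beta}(y,1). \tag{5}$$

On both columns $(1,Z)^T$ and rows $(Z,1)$, a layer acts projectively by

$$Z\mapsto M\cdot Z=\frac{Z\cos\beta-iy\sin\beta}{\cos\beta-iZy^{-1}\sin\beta}. \tag{6}$$

For real $\nu$ this is an automorphism of the half-plane $\mathbb H=\{\operatorname{Re}Z>0\}$. We denote by $\rho(Z,Z')$ the distance in the hyperbolic metric $|dZ|/(2\operatorname{Re}Z)$.

### B. Theoretical analysis

#### 1. Contraction by an absorbing layer

Give a normal layer the complex index $\nu=x+i\eta$, with $x,\eta>0$. In a metamaterial layer we use $\nu=x-i\eta$, and every statement then follows by conjugation.

Let $\varphi=\arg y$. For *s*-polarization $\varphi=\arg q$. For *p*-polarization $\varphi=\arg q-2\arg\nu$, and $0<\arg\nu\le\arg q$. In both cases $|\varphi|\le\arg q<\pi/2$.

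In the variable $r=(y-Z)/(y+Z)$, the map (6) is multiplication by $z=e^{2i\beta}$. The half-plane becomes the disc with center $i\tan\varphi$ and radius $R=\sec\varphi$. Its image has radius $R'=|z|R$, and the two centers are a distance $\Delta=|1-z||\tan\varphi|$ apart. With $\beta=X+iY$, the Möbius invariant of this pair of circles is

$$\frac{(R-R')^2-\Delta^2}{4RR'}=\cos^2\!\varphi\,\sinh^2Y-\sin^2\!\varphi\,\sin^2X\equiv\sinh^2\frac h2 . \tag{7}$$

Appendix A shows that this quantity is positive and that

$$h\ge\frac{\sqrt2\,k^2d^2x\eta}{\sqrt{3+k^2d^2(\operatorname{Re}q)^2}}. \tag{8}$$

The image therefore lies strictly inside $\mathbb H$. A conformal map of $\mathbb H$ onto the unit disc makes the two circles concentric, and the inner radius is then $\tau=e^{-h}$. This is also the Lipschitz constant of (6) for the distance $\rho$.

From $2(\operatorname{Re}q)^2=|q^2|+\operatorname{Re}q^2$ we obtain

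$$(\operatorname{Re}q)^2\le x^2,\qquad (\operatorname{Re}q)^2\le\max(x^2-\alpha^2,0)+x\eta. \tag{9}$$

By the first inequality, for $x\ge\nu_-$, all angles and both polarizations,

$$\tau\le e^{-g\eta},\qquad g=\frac{\sqrt2\,k^2d_-^2\nu_-}{\sqrt{3+k^2d_-^2\nu_-^2}}. \tag{10}$$

#### 2. Cross ratio of a block

Consider a block of $m$ layers $a,\dots,b$, of which at least one is absorbing and the rest are absorbing or lossless. For terminations $u,u',v,v'$ with nonnegative real parts, define

$$\Phi_{ab}(u,u';v,v')=\ln\frac{W_{ab}(u,v)\,W_{ab}(u',v')}{W_{ab}(u,v')\,W_{ab}(u',v)}. \tag{11}$$

The product $\mathcal M=M_a\cdots M_b$ maps $\mathbb H$ onto a disc strictly inside $\mathbb H$. Choose a conformal map $\chi$ of $\mathbb H$ onto the unit disc that centers this image at the origin. The radius $\tau$ of the image is the Lipschitz constant of $\mathcal M$, so $\tau\le\prod_j\tau_j$.

Up to a factor depending only on $v$, $W_{ab}(u,v)$ equals $u+\mathcal M\cdot v$. Thus $e^\Phi$ is a cross ratio of the points $-u,-u',\mathcal M\cdot v,\mathcal M\cdot v'$. Put $U=1/\chi(-u)$ and $V=\chi(\mathcal M\cdot v)/\tau$, both of which map $\mathbb H$ conformally onto the unit disc. Invariance of the cross ratio gives

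$$\Phi=\ln(1-\tau UV)+\ln(1-\tau U'V')-\ln(1-\tau UV')-\ln(1-\tau U'V). \tag{12}$$

In particular, none of the four $W$'s vanishes. We take principal logarithms in (12). This is the branch of (11) that is continuous in $v$ and vanishes at $v=v'$, so it is holomorphic in the complex indices.

Equation (12) gives three bounds:

$$|\Phi|\le-4\ln(1-\tau),\qquad |\operatorname{Im}\Phi|\le2\pi,\qquad |\Phi|\le\tau\,\rho(u,u')\,\rho(v,v'). \tag{13}$$

The first two are immediate. For the third, integrate $\partial_U\partial_V\ln(1-\tau UV)=-\tau/(1-\tau UV)^2$ along the two geodesics, and use $|1-\tau UV|^2\ge(1-|U|^2)(1-|V|^2)$.

#### 3. Averaging over a block

We now return to real indices, for which $\operatorname{Re}\Phi$ means the logarithm of the modulus in (11). Let each termination be either independent of the block, or equal to the admittance of one of its end layers. Define

$$\xi=\frac{gQ}2,\qquad \varpi=\frac1{\sqrt{1+\xi^2}}<1,\qquad K=8+4\ln(1+\xi^{-2}). \tag{14}$$

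We shall prove that

$$|\langle\operatorname{Re}\Phi_{ab}\rangle|\le K\varpi^m. \tag{15}$$

Fix the thicknesses and the independent terminations, and shift every index in the block by $\epsilon>0$ into its absorbing half-plane. By Cauchy's theorem, each segment of integration may be replaced by the two sides of an isosceles triangle of slope $\xi$ erected on it. Let $\eta\in[0,Q\xi]$ be the height above the base. For one layer and $n\ge1$,

$$I_n=\int e^{-ng\eta}\,\frac{|d\nu|}{2Q}=\sqrt{1+\xi^2}\;\frac{1-e^{-2n\xi^2}}{2n\xi^2}\le\frac{\sqrt{1+\xi^2}}{1+n\xi^2},$$

where we used $(1-e^{-t})/t\le1/(1+t/2)$. Expanding the first bound in (13) in powers of $\tau$ and using (10), we find

$$|\langle\Phi\rangle|\le4\sum_{n\ge1}\frac{I_n^m}n\le4\varpi^m\sum_{n\ge1}\frac{1+\xi^2}{n(1+n\xi^2)}\le K\varpi^m .$$

The last step follows by comparing the terms with $n\ge2$ with an integral.

It remains to let $\epsilon\to0$. Resonances make $\operatorname{Re}\Phi$ unbounded on the real axis, so we use a classical argument for conjugate functions [21]. Apply the deformation, in $\nu_a$ alone, to $e^{\pm\Phi/5}$. On the sides of the triangle its modulus is at most $(1-e^{-g\eta})^{-4/5}$, which is integrable. On the base, $|\operatorname{Im}\Phi|\le2\pi$ implies

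$$\operatorname{Re}e^{\pm\Phi/5}\ge\cos(2\pi/5)\,e^{\pm\operatorname{Re}\Phi/5}.$$

Hence $\langle e^{|\operatorname{Re}\Phi|/5}\rangle$ is bounded uniformly in $\epsilon$, and $\operatorname{Re}\Phi$ is uniformly integrable.

With the other variables real and fixed, each $W$ is nonzero for absorbing $\nu_a$. It continues analytically across the real axis except at $\nu_a=\alpha$, so it has at most countably many real zeros. Therefore $\operatorname{Re}\Phi$ converges almost surely as $\epsilon\to0$. Its average converges as well, which proves (15). The same argument justifies the other contour deformations used below.

#### 4. Localization length

Let $Z_a=M_a\cdots M_N\cdot y_0$ be the input admittance at layer $a$, with $Z_{N+1}=y_0$, and put

$$f_a(Z)=\ln\left|\frac{y_{a-1}+Z}{y_a+Z}\right|.$$

By (5), $\ln|W_{aN}(y_{a-1},y_0)|-\ln|W_{a+1,N}(y_a,y_0)|=\operatorname{Im}\beta_a+f_a(Z_a)$. Summing over $a$ gives the identity

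$$-\ln|T_N|=\sum_{a=1}^N\left[\operatorname{Im}\beta_a+f_a(Z_a)\right]+\ln\left|\frac{y_N+y_0}{2y_0}\right|. \tag{16}$$

We approximate $Z_a$ by $Z_a^{(m)}=M_a\cdots M_b\cdot y_{b+1}$, where $b=a+m-1$, and set $Z_a^{(0)}=y_a$. This amounts to extending layer $b+1$ to infinity. At order zero, the mean of an interior term of (16) is $kA+B$, where

$$A=\langle\operatorname{Im}q\rangle,\qquad B=\left\langle\ln\left|\frac{y_1+y_2}{2\sqrt{y_1y_2}}\right|\right\rangle . \tag{17}$$

Here $y_1$ and $y_2$ belong to adjacent layers, and the logarithmic singularities are integrable.

Because $M_b$ fixes $y_b$, we also have $Z_a^{(m-1)}=M_a\cdots M_b\cdot y_b$. The mean of $f_a(Z_a^{(m)})-f_a(Z_a^{(m-1)})$ is therefore

$$C_m=\left\langle\ln\left|\frac{W_{ab}(y_{a-1},y_{b+1})\,W_{ab}(y_a,y_b)}{W_{ab}(y_{a-1},y_b)\,W_{ab}(y_a,y_{b+1})}\right|\right\rangle . \tag{18}$$

This is the integral of an elementary function over $m+2$ consecutive layers. In the same way, the remainder is

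$$f_a(Z_a)-f_a(Z_a^{(m-1)})=\operatorname{Re}\Phi_{ab}(y_{a-1},y_a;Z_{b+1},y_b).$$

The bound (15) applies to both expressions, since $Z_{b+1}$ is independent of the block.

We use this decomposition in (16) for $2\le a\le N-m+1$. The other $m$ terms have means bounded independently of $N$, by (15) for a single layer. Dividing by $N$, and letting first $N$ and then $m$ tend to infinity, shows that the limit in (1) exists and yields the main result:

$$\boxed{\;\frac1l=kA+B+\sum_{m=1}^\infty C_m,\qquad \Bigl|\frac1l-kA-B-\sum_{j=1}^{m-1}C_j\Bigr|\le K\varpi^m\;} \tag{19}$$

It holds for every $m\ge1$, $k>0$, $0\le\theta<\pi/2$, $0<Q<1$ and $0\le Q_d<1$, for both polarizations and for both kinds of stack. The constants $K$ and $\varpi$ do not depend on the angle, the polarization or the kind of stack.

#### 5. Transmission length of a finite stack

Write $(y_0,1)M_1=c\,(u,1)$, where $c$ and $u\in\mathbb H$ depend only on layer 1. Since layers $2,\dots,N+1$ by themselves have mean attenuation $L_N$,

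$$L_{N+1}-L_N=\langle\ln|c|\rangle+\left\langle\ln\left|\frac{W_{2,N+1}(u,y_0)}{W_{2,N+1}(y_0,y_0)}\right|\right\rangle .$$

For $N'>N$, the increment $L_{N'+1}-L_{N'}$ has the same form, with the right termination $y_0$ replaced by the input admittance $Z$ of the additional layers. The two increments thus differ by $\langle\operatorname{Re}\Phi_{2,N+1}(u,y_0;Z,y_0)\rangle$. By (15) they form a Cauchy sequence, whose limit must be $1/l$. Consequently

$$\left|L_{N+1}-L_N-\frac1l\right|\le K\varpi^N. \tag{20}$$

Summation shows that there is a constant $S$, independent of $N$, such that

$$\left|\frac1{l_N}-\frac1l-\frac SN\right|\le\frac{K\varpi^N}{N(1-\varpi)}. \tag{21}$$

The WSA expressions of Refs. [5,11] have this structure. Equation (21) establishes it for the exact transmission length.

## III. ASYMPTOTIC BEHAVIOR AT SHORT AND LONG WAVELENGTHS

### A. Short waves

For large $k$ we have $\varpi\simeq\sqrt2/(kQd_-)$ and $K\to8$, so each term of (19) gains a power of $\lambda$. Vertical contours give more detail. For a single layer, $\Phi$ decays exponentially with $\eta$, and hence

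$$\int_{\nu_-}^{\nu_+}\Phi\,d\nu=J_--J_+,\qquad J_\pm=\int_{\nu_\pm}^{\nu_\pm+i\infty}\Phi\,d\nu. \tag{22}$$

Put $q_\pm=\operatorname{Re}\sqrt{\nu_\pm^2-\alpha^2}$, $t=k^2d^2\nu_\pm\eta$ and $\Lambda^2=3+k^2d^2q_\pm^2$. Equation (8) and the second inequality in (9) give $h\ge\sqrt2\,v$, where $v=t/\sqrt{\Lambda^2+t}$. Since $t\le v^2+\Lambda v$,

$$\int_0^\infty e^{-nh}dt\le\frac1{n^2}+\frac\Lambda{\sqrt2\,n}.$$

The first bound in (13) then yields

$$|J_\pm|\le\frac{4\zeta(3)+2\sqrt2\,\zeta(2)\Lambda}{k^2d^2\nu_\pm}\le\frac1{\nu_\pm}\left[\frac{5q_\pm}{kd}+\frac{13}{(kd)^2}\right]. \tag{23}$$

Let $B_0$ denote $B$ with $y_2$ replaced by $y_0$. Applying (23) to each term of (16), we obtain for every $N$ and $k$

$$\left|\frac1{l_N}-kA-B-\frac{2B_0-B}N\right|\le E\equiv\frac1{2Q}\sum_\pm\frac1{\nu_\pm}\left[\frac{5q_\pm}{kd_-}+\frac{13}{(kd_-)^2}\right]. \tag{24}$$

The next term comes from $C_1$ alone, because the rest of the series is $O(k^{-2})$. Appendix B evaluates $C_1$ and gives

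$$\frac1l=kA+B+\frac{D(k)}k+O(k^{-2}), \tag{25}$$

$$D(k)=\frac1{4Q}\sum_\pm\mp\frac{q_\pm}{\nu_\pm}\operatorname{Im}\left\langle\frac1d\operatorname{Li}_2\!\left(\frac{y_\pm-u}{y_\pm+u}\,\frac{y_\pm-v}{y_\pm+v}\,e^{2ikdq_\pm}\right)\right\rangle . \tag{26}$$

Here $\operatorname{Li}_2$ is the dilogarithm and $y_\pm$ is the admittance of a normal layer of index $\nu_\pm$. The average is over its thickness $d$ and the admittances $u,v$ of its two neighbors. A term with $q_\pm=0$ is omitted. The error in (25) depends only on $Q$ and $Q_d$, so it is uniform in $\theta$.

If $Q_d>0$, integration by parts gives $|\langle d^{-1}e^{2inkdq}\rangle|\le C/(nkq)$. The power series of $\operatorname{Li}_2$ then shows that $D=O(1/k)$, and

$$1/l=kA+B+O(k^{-2})\qquad\text{uniformly in }\theta.$$

If $Q_d=0$, the function $D$ is almost periodic in $k$. For *s*-polarization it is not identically zero. Indeed, its lowest harmonic is proportional to $\langle(y_\pm-u)/(y_\pm+u)\rangle^2$, with the lower sign for $\theta<\theta_c$ and the upper sign otherwise. The mean does not vanish, because $u\ge y_-$ in the first case and $|u|\le y_+$ in the second. The order $1/k$ of $\varpi$ is therefore optimal.

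Only the edges of the index distribution appear in (26). To see that this persists to all orders, replace the uniform density by a density $p\in C^n(\mathbb R)$, $n\ge1$, supported in $[\nu_-,\nu_+]$. An $n$th antiderivative of $\Phi$ is

$$\frac{(-i)^n}{(n-1)!}\int_0^\infty\eta^{n-1}\Phi(\nu+i\eta)\,d\eta,$$

and by (10) and (13) its modulus is at most $4\zeta(n+1)g^{-n}$. After $n$ integrations by parts, (24) holds with averages taken over $p$ and with

$$E=4\zeta(n+1)\,g^{-n}\int|p^{(n)}|\,d\nu. \tag{27}$$

For a smooth density, $kA+B$ is thus accurate to all orders in $\lambda$ at every angle. The layers near cutoff, in which $|\beta|\lesssim1$ and the phases are not random, contribute no power of $\lambda$.

### B. Long waves

For $k\to0$ we have $K=O(\ln\lambda)$, and the errors in (19)–(21) decay over a number of layers

$$\frac1{\ln(1/\varpi)}\simeq\frac{12}{Q^2k^4d_-^4\nu_-^2}. \tag{28}$$

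By (20), stacks of $O(\lambda^4\ln\lambda)$ layers determine $1/l$ to within any prescribed power of $1/\lambda$. This is far shorter than the length $l\propto\lambda^8$ predicted for an M-stack without thickness disorder [6].

The exponent 4 in (28) cannot be lowered for the class of stacks considered. Take an M-stack with $Q_d=0$ in *s*-polarization, and fix $Q$, $\theta$ and $c>0$. Appendix D shows that, for even $N$ with $\lambda^{2+c}\le N\le\lambda^{4-c}$,

$$L_N=\frac12\ln\frac{k^2N\operatorname{Var}(\nu^2)}{8e^{\gamma_E}\cos^2\theta}+o(1),\qquad\lambda\to\infty, \tag{29}$$

where $\gamma_E$ is Euler's constant. In this range both $L_{2N}-L_N$ and $L_{4N}-L_{2N}$ tend to $\frac12\ln2$.

Suppose that (20) held with a decay length $O(\lambda^a)$, $a<4$, and a prefactor bounded by a power of $\lambda$. For $N\simeq\lambda^{a'}$ with $\max(a,2)<a'<4$, the second difference would then be twice the first, up to $o(1)$. This contradicts (29).

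## IV. ANGULAR DEPENDENCE AT SHORT WAVELENGTHS

### A. Homogeneous stacks

#### 1. Subcritical angles

For $\theta<\theta_c$ all admittances are positive, $A=0$, and

$$B=\left\langle\ln\cosh\left(\tfrac12\ln\frac{y_1}{y_2}\right)\right\rangle . \tag{30}$$

This is the random-phase expression of Ref. [8], which (24) proves with an error bound.

For weak disorder $B$ is small, and a relative bound is needed. Fix $Q_d$ and $\theta_0<\pi/2$. Appendix C shows that, for sufficiently small $Q$ and sufficiently large $kQ$,

$$\frac1l=B\left[1+O\!\left(\frac1{kQ}\right)\right] \tag{31}$$

uniformly in $Q$ and $\theta\le\theta_0$. This includes the Brewster angle $\theta=\pi/4$. There $\ln y=\text{const}-2(\nu-1)^2+O(|\nu-1|^3)$ for *p*-polarization, and (30) gives

$$\frac1l=\frac{4Q^4}{45}\left[1+O(Q^2)+O\!\left(\frac1{kQ}\right)\right].$$

The Brewster value of Ref. [11] is thereby proved, together with a range of validity.

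#### 2. Supercritical angles

The term $kA$ is the tunneling exponent of Refs. [8,11]. To evaluate the next term for weak disorder, let

$$P=\frac{\sin^2\theta-\nu_-^2}{4Q},\qquad 0\le P<\tfrac12 .$$

The variable $q^2/4Q$ lies in $[-P,1-P]$ and has density $1+O(Q)$. Thus $P$ is, to leading order, the fraction of evanescent layers, and $A=\frac43\sqrt Q\,P^{3/2}[1+O(Q)]$.

The logarithm in $B$ is invariant under a common rescaling of the admittances, and its modulus is integrable uniformly in $P$. For *s*-polarization we may therefore take $y^2$ uniform on $[-P,1-P]$, with an error $O(Q)$. We integrate the identity

$$4yy'\ln(y+y')=\tfrac32(y-y')^2-\tfrac12\partial_y\partial_{y'}\left[(y^2-y'^2)^2\ln(y+y')\right]$$

in both variables from $i\sqrt P$ to $\sqrt{1-P}$. The real part gives $\langle\ln|y+y'|\rangle=\frac14-2P(1-P)$. Subtracting $\langle\ln|2y|\rangle$, we find

$$B_H=\tfrac34-\ln2-2P(1-P)-\tfrac12\left[P\ln P+(1-P)\ln(1-P)\right]+O(Q). \tag{32}$$

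This term remains of order one however weak the disorder is. The error $E$ in (24) is $O\bigl(1/(k\sqrt Q)\bigr)$ once $k\sqrt Q\ge1$, because $q_+\le2\sqrt Q$ and $q_-=0$.

To compare the polarizations, let $y_{1,2}$ be the *s*-wave admittances. Since $\nu_j^2=y_j^2+\alpha^2$, we have

$$y_1\nu_2^2+y_2\nu_1^2=(y_1+y_2)(\alpha^2+y_1y_2).$$

For either kind of stack it follows that

$$B^{(p)}-B^{(s)}=\langle\ln|\alpha^2+y_1y_2|\rangle-\langle\ln\nu^2\rangle . \tag{33}$$

For weak disorder beyond $\theta_c$, the right side equals $\operatorname{Re}\langle y_1\rangle\langle y_2\rangle-\langle q^2\rangle+O(Q^2)$. To leading order,

$$\langle q^2\rangle=2Q(1-2P),\qquad \langle y\rangle=\tfrac43\sqrt Q\left[(1-P)^{3/2}\pm iP^{3/2}\right],$$

with the lower sign for a metamaterial. Hence (32) holds for both polarizations, and

$$B_H^{(p)}-B_H^{(s)}=-\tfrac29Q\,(1-2P)\left[1+8P(1-P)\right]+O(Q^2). \tag{34}$$

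### B. Mixed stacks

Below the critical angle, (30) and (31) hold unchanged. Above it, $A$ is also unchanged, but $B$ is not. Adjacent evanescent layers of opposite handedness have imaginary admittances of opposite sign, so $y_1+y_2$ can vanish. This is the surface-polariton condition.

All other pairs contribute equally to $B$ in the two kinds of stack. For any $Q$ and either polarization,

$$B_H-B_M=\left\langle\mathbf 1_{\{\nu_1,\nu_2<\alpha\}}\ln\frac{|y_1|+|y_2|}{\bigl||y_1|-|y_2|\bigr|}\right\rangle>0\qquad(\theta>\theta_c). \tag{35}$$

By (24), the difference of the inverse localization lengths tends to this constant as $\lambda\to0$. At every supercritical angle, the mixed stack is therefore the more transparent for sufficiently short waves.

For weak disorder, the ratio $t$ of the smaller to the larger modulus in (35) has density $2t$ to leading order. Since $\int_0^12t\ln\frac{1+t}{1-t}\,dt=2$,

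$$B_M=B_H-2P^2+O(Q). \tag{36}$$

Finally, (33) gives

$$B_M^{(p)}-B_M^{(s)}=\tfrac29Q\,(24P^2-6P-1)+O(Q^2). \tag{37}$$

The leading term changes sign at $P=(3+\sqrt{33})/24$. Closer to grazing incidence, a weakly disordered mixed stack attenuates short *p*-waves more strongly than *s*-waves. This reverses the ordering found for transparent layers [8]. The independence of handedness and polarization noted in Ref. [11] holds for the term $kA$, but fails at the next order.

## V. CONCLUSIONS

We have expressed the inverse localization length of homogeneous and mixed stacks as a series that converges at all wavelengths and angles, with an explicit ratio. The order of that ratio's dependence on wavelength is optimal at both ends of the spectrum. The first terms give a short-wave expansion that is uniform through the critical angle. They show that, beyond this angle, the attenuation depends on handedness and polarization.

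The series converges slowly for long waves, and we have not summed it in closed form there. The proof requires $Q>0$, so it does not cover stacks with thickness disorder alone. The numerical constants in the bounds have not been optimized.

## APPENDIX A: Bound on the contraction

Since $|\varphi|\le\arg q=\arg\beta$, the middle expression in (7) is at least

$$\frac{X^2Y^2}{X^2+Y^2}\left[F(Y^2)-\frac{\sin^2X}{X^2}\right],\qquad F(Y^2)=\frac{\sinh^2Y}{Y^2}=\sum_{n\ge0}\frac{2^{2n+1}Y^{2n}}{(2n+2)!}.$$

We have $\sin^2X/X^2\le3/(3+X^2)$. For $X<\pi$ this follows from the positive Taylor coefficients of $\csc^2X-X^{-2}=\frac13+\cdots$. For $X^2\ge3/2$ it follows from $\sin^2X\le1$.

Next, $6[F(Y^2)-1]\ge Y^2F(Y^2/2)$, because the comparison of coefficients reduces to $(2n+2)(2n+1)\le12\cdot2^n$ for $n\ge1$. Adding the inequality $2X^2F(Y^2)\ge X^2F(Y^2/2)$ gives

$$2(3+X^2)F(Y^2)-6\ge(X^2+Y^2)F(Y^2/2).$$

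As $F$ is increasing, it follows that

$$\sinh^2\frac h2\ge\frac{X^2Y^2F(Y^2/2)}{2(3+X^2)}\ge\sinh^2\frac{XY}{\sqrt{2(3+X^2)}}.$$

Substituting $XY=k^2d^2x\eta$ and $X=kd\operatorname{Re}q$ proves (8).

## APPENDIX B: The dilogarithmic term

Here $k\ge1$, and the constants depend only on $Q$ and $Q_d$. Take a normal layer with neighbors $u,v$, and put $r(u)=(y-u)/(y+u)$. Expanding $(1,v)^T$ in the eigenvectors $(1,\pm y)^T$ gives

$$W(u,v)=e^{-i\beta}\frac{(y+u)(y+v)}{2y}(1-w),\qquad w=r(u)r(v)z.$$

Hence the integrand of $C_1$ is $\Phi=\ln(1-w)$. For an absorbing layer, $r(v)$ ranges over a disc containing the origin on which $1-w\ne0$. Thus $w\notin[1,\infty)$, and principal branches apply.

If $\nu_\pm\le\alpha$, then $J_\pm=O(k^{-2})$ by (23). Otherwise put $x=\nu_\pm>\alpha$. The part $\eta>x$ of the contour is exponentially small by (10) and (13).

On $0<\eta\le x$ we have $|\varphi|\le\arg q\le3\pi/8$, and so $|y+u|\ge c(|y|+|u|)$. Also $|q\,dy/d\nu|\le C$ and $\operatorname{Im}q\ge\eta$. It follows that

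$$|w|\le C|z|\le Ce^{-2kd\eta},\qquad |\operatorname{Li}_2(w)|\le C|z|,\qquad \left|q\,\frac{dr(u)}{d\nu}\right|\le\frac C{|u|}.$$

Differentiating the dilogarithm gives the identity

$$\ln(1-w)=-\frac q{2ikd\nu}\left[\frac{d\operatorname{Li}_2(w)}{d\nu}+\frac{\ln(1-w)}w\,z\,\frac{d[r(u)r(v)]}{d\nu}\right].$$

By (13), $|w^{-1}\ln(1-w)|\le C[1-\ln(1-e^{-g\eta})]$. Since $g$ is of order $k$, the second term contributes at most $Ck^{-2}(|u|^{-1}+|v|^{-1})$ to $J_\pm$. The mean of $|u|^{-1}$ is bounded uniformly in $\theta$, because $|\nu^2-\alpha^2|^{-1/2}$ has a uniformly bounded integral over $[\nu_-,\nu_+]$.

We integrate the first term by parts. The endpoint $\eta=0$ contributes $q_\pm\operatorname{Li}_2(w)/(2ikd\nu_\pm)$, and the other endpoint is exponentially small. For the remaining integral we use

$$\frac d{d\nu}\frac q\nu=\frac{\alpha^2}{q\nu^2},\qquad \frac{d\operatorname{Im}q}{d\eta}=\operatorname{Re}\frac\nu q\ge\cos\frac{3\pi}8\left|\frac\nu q\right|.$$

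Its modulus is therefore at most

$$\frac Ck\int e^{-2kd\operatorname{Im}q}\,d(\operatorname{Im}q)=O(k^{-2}).$$

Inserting these results in $C_1=\operatorname{Re}\langle J_--J_+\rangle/2Q$ gives (25) and (26).

## APPENDIX C: Relative error for weak disorder

Here the constants depend only on $\theta_0$ and $Q_d$. Put $\sigma=Q$ for *s*-polarization and $\sigma=Q(|\cos2\theta|+Q)$ for *p*-polarization, and expand

$$\ln y=\text{const}+a_1(\nu-1)+a_2(\nu-1)^2+O(|\nu-1|^3).$$

In the two cases $a_1=1/\cos^2\theta$ and $a_1=-\cos2\theta/\cos^2\theta$. In the second case $a_2=-2$ at the zero of $a_1$. The polynomial part has variance $a_1^2Q^2/3+4a_2^2Q^4/45$. By (30), $B$ lies between two positive multiples of $\sigma^2$ for small $Q$.

For $\nu=\nu_\pm+i\eta$ and real $\nu'\in[\nu_-,\nu_+]$, we claim that

$$\rho\bigl(y(\nu),y(\nu')\bigr)\le C\sigma(1+\eta/Q)^2 .$$

For $\eta$ below a small constant, this follows from the Taylor expansion. For larger $\eta$, the quantities $|y|$, $|y|^{-1}$ and $\sec\varphi\le|q|^2/(\nu_\pm\eta)$ grow at most as powers of $\eta$. The distance is then at most $C\eta^2$, and the claim follows from $\sigma\ge Q^2$.

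Now use the vertical contours for all $m$ indices of the block in (18). The third bound in (13) gives, for $gQ\ge1$,

$$|C_m|\le C\sigma^2\left[\frac1Q\int_0^\infty e^{-g\eta}(1+\eta/Q)^4\,d\eta\right]^m\le C\sigma^2\left(\frac{C'}{kQ}\right)^m .$$

For $kQ\ge2C'$, summation over $m$ proves (31).

## APPENDIX D: Logarithmic regime of a mixed stack

Conjugate the matrices (3) by $\operatorname{diag}(1,ik)$. For $d=1$ and *s*-polarization, a normal layer becomes

$$G(\beta^2)=\begin{pmatrix}\cos\beta&-\beta^{-1}\sin\beta\\ \beta\sin\beta&\cos\beta\end{pmatrix},$$

and a metamaterial layer becomes $G(\beta^2)^{-1}$. The $j$th pair of layers is therefore $1+k^2e_j\Gamma+O(k^4)$, where

$$e_j=\nu_{2j-1}^2-\nu_{2j}^2,\qquad \Gamma=G'(0)G(0)^{-1},\qquad \Gamma_{21}=1 .$$

The $e_j$ are independent, bounded and centered.

Let $\Pi_n$ be the product of $n=N/2$ pairs, and write $\|\cdot\|_2$ for the root-mean-square Frobenius norm. Each pair multiplies $\|\Pi\|_2^2$ by at most $1+Ck^4$, so $\|\Pi_n\|_2\le C$ for $Nk^4\le1$. Moreover,

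$$\Pi_n-1=k^2\sum_je_j\Pi_{j-1}\Gamma+\sum_j\Pi_{j-1}\,O(k^4).$$

The terms of the first sum are orthogonal, which gives $\|\Pi_n-1\|_2\le Ck^2\sqrt N$. Substituting this estimate back into the sum yields

$$\Bigl\|\Pi_n-1-k^2\Gamma\sum_je_j\Bigr\|_2\le CNk^4 .$$

By (4), $1/T_N=(\Pi_n)_{21}/(2ik\cos\theta)+O(\|\Pi_n\|)$. Hence

$$U\equiv\frac1{k\sqrt N\,|T_N|}=\frac{|\sum_je_j|}{2\sqrt N\cos\theta}+\mathcal E,\qquad \|\mathcal E\|_2\le C\left(\frac1{k\sqrt N}+k^2\sqrt N\right)\le Ck^{c/2}.$$

By the central limit theorem, $U$ converges in law to the modulus of a centered Gaussian of variance $\operatorname{Var}(\nu^2)/(4\cos^2\theta)$.

The Berry–Esseen and Chebyshev inequalities give $\Pr(U\le t)\le Ct+Ck^{c'}$ for some $c'>0$. In addition, $U\ge k$ because $|T_N|\le1$, and $\langle U^2\rangle\le C$. These three facts make $\ln U$ uniformly integrable as $k\to0$. The mean logarithm of the modulus of a standard Gaussian is $-\frac12(\gamma_E+\ln2)$, and (29) follows.

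## References

1. H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963).
2. I. M. Lifshits, S. A. Gredeskul, and L. A. Pastur, *Introduction to the Theory of Disordered Systems* (Wiley, New York, 1988).
3. P. Lloyd, J. Phys. C **2**, 1717 (1969).
4. A. A. Asatryan *et al.*, Phys. Rev. Lett. **99**, 193902 (2007).
5. A. A. Asatryan *et al.*, Phys. Rev. B **81**, 075124 (2010).
6. E. J. Torres-Herrera, F. M. Izrailev, and N. M. Makarov, arXiv:1111.3397 and arXiv:1303.0521.
7. J. E. Sipe, P. Sheng, B. S. White, and M. H. Cohen, Phys. Rev. Lett. **60**, 108 (1988).
8. K. Yu. Bliokh and V. D. Freilikher, Phys. Rev. B **70**, 245121 (2004); arXiv:cond-mat/0407074.
9. V. Baluni and J. Willemsen, Phys. Rev. A **31**, 3358 (1985).
10. M. V. Berry and S. Klein, Eur. J. Phys. **18**, 222 (1997).
11. A. A. Asatryan, L. C. Botten, M. A. Byrne, V. D. Freilikher, S. A. Gredeskul, I. V. Shadrivov, R. C. McPhedran, and Yu. S. Kivshar, arXiv:1008.2816 (2010).
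12. S. A. Gredeskul *et al.*, Low Temp. Phys. **38**, 570 (2012).
13. J. P. Bouchaud and P. Le Doussal, J. Phys. A **19**, 797 (1986).
14. H. H. Sheinfux, I. Kaminer, A. Z. Genack, and M. Segev, Nat. Commun. **7**, 12927 (2016).
15. K. Kim, arXiv:1708.02021 (2017).
16. É. Le Page, in *Probability Measures on Groups*, Lecture Notes in Mathematics Vol. 928 (Springer, Berlin, 1982), p. 258.
17. M. Pollicott, Invent. Math. **181**, 209 (2010).
18. F. Constantinescu, J. Fröhlich, and T. Spencer, J. Stat. Phys. **34**, 571 (1984).
19. R. Froese, D. Hasler, and W. Spitzer, J. Funct. Anal. **230**, 184 (2006).
20. Y. Peres, Ann. Inst. H. Poincaré Probab. Statist. **28**, 131 (1992).
21. A. Zygmund, *Trigonometric Series* (Cambridge University Press, Cambridge, 1959), Chap. VII.
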